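\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[top=28mm,right=28mm,bottom=28mm,left=28mm]{geometry}
\usepackage{amsmath,amssymb,array}
\usepackage{hyperref}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Vo}{Vo}
\DeclareMathOperator{\GK}{GK}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\ep}{\epsilon}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title[Vanishing elements of finite simple groups]{A characterization of the finite simple groups by their orders and the orders of their vanishing elements}
\author{Claude}
\date{Autonomous unpublished manuscript}

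\begin{abstract}
An element of a finite group is vanishing if some irreducible complex character takes the value zero on it. We prove that if $S$ is a finite simple group, and $G$ is a finite group with the same order and the same set of orders of vanishing elements as $S$, then $G\cong S$. This answers Problem 19.30 of the Kourovka Notebook.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite group. An element $g\in G$ is \emph{vanishing} if $\chi(g)=0$ for some irreducible complex character $\chi$ of $G$. Write $\Vo(G)$ for the set of orders of the vanishing elements and $\omega(G)$ for the set of orders of all elements of $G$. By a theorem of Burnside, $\Vo(G)$ is empty only when $G$ is abelian. Isaacs, Navarro and Wolf \cite{INW} studied the position of the nonvanishing elements in a group, and Dolfi, Pacifici, Sanus and Spiga \cite{DPSS} showed that the arithmetic of $\Vo(G)$ restricts the structure of $G$. This set can miss element orders even in a simple group; for instance, $6\notin\Vo(\Alt_7)$.

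In 1987, Shi conjectured that a finite simple group is determined among all finite groups by its order and its set of element orders. After work of Shi and his collaborators, the proof was finished by Vasil'ev, Grechkoseeva and Mazurov \cite{VGM}. Foroudi Ghasemabadi and Iranmanesh \cite[Problem 19.30]{KM} asked whether the following character-theoretic analogue holds.

\begin{conj}\label{conj}
Let $S$ be a finite simple group and let $G$ be a finite group such that $|G|=|S|$ and $\Vo(G)=\Vo(S)$. Then $G\cong S$.
\end{conj}

The first cases were obtained in \cite{FIM}. Foroudi Ghasemabadi, Iranmanesh and Ahanjideh \cite{FIA} proved the conjecture for the sporadic groups, the alternating groups, the groups $L_2(p)$ with $p$ prime, and the nonabelian simple groups whose orders have at most four prime divisors. Some further families of Lie type have been treated since; see for example \cite{KB}. As far as we know, all of these families have a disconnected prime graph, which excludes most classical groups. We deal with all the remaining groups.

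\begin{theorem}\label{th:main}
Conjecture \ref{conj} holds for every finite simple group $S$.
\end{theorem}

The main idea comes from Tong-Viet's work \cite{TV} on character codegrees. There, an abelian chief factor of a counterexample is viewed as a module for a simple group. Its dimension is bounded above by the order of a Sylow subgroup of $S$. It is bounded below by the Landazuri--Seitz--Zalesskii bounds in cross characteristic, and by the minimal module in defining characteristic, and these estimates conflict. In \cite{TV} the simple group that acts is known to be $S$. Here it is unknown, so we need lower bounds that hold for all simple groups (Lemmas \ref{lem:cross} and \ref{lem:defining}).

Let $S$ be of Lie type in characteristic $p$. We first show that an element of $G$ is vanishing whenever its order is divisible by a prime for which $S$ has cyclic Sylow subgroups. These primes therefore have the same neighbours in the prime graphs of $G$ and $S$. It follows that the quotient of $G$ by its solvable radical $K$ is almost simple, and that its socle $T$ acts nontrivially on every chief factor inside $K$. We then prove that $K=1$ by comparing these chief factors with the Sylow subgroups of $S$. The congruences for primitive prime divisors used in this step are familiar from the work on Shi's conjecture. Finally, we show that $\omega(G)=\omega(S)$ and apply \cite{VGM}. In this way we avoid identifying $T$, except in a short list of small cases. The proof depends on the classification of finite simple groups.

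\medskip\noindent
\textbf{Organization.} Section \ref{sec2} contains the facts we need on vanishing elements and linear groups. The normal structure of $G$ is determined in Section \ref{sec3}, and the solvable radical is eliminated in Section \ref{sec4}. Theorem \ref{th:main} is proved in Section \ref{sec5}.

\medskip\noindent
\textbf{Notation.} All groups are finite. We write $\pi(X)$ for the set of prime divisors of $|X|$, and $n_r$ for the $r$-part of an integer $n$. The prime graph $\GK(X)$ has vertex set $\pi(X)$, and distinct primes $r,s$ are adjacent if $rs\in\omega(X)$. A coclique is a set of pairwise nonadjacent vertices. For an odd prime $r$ not dividing $a$, let $e(r,a)$ be the order of $a$ modulo $r$, and let $R_e(a)$ be the set of odd primes $r$ with $e(r,a)=e$. We put $L_n^+(q)=L_n(q)$ and $L_n^-(q)=U_n(q)$, and use Lie notation for the other simple groups of Lie type. The Tits group is counted as sporadic.

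\section{Preliminaries}\label{sec2}

We begin with four published results.

\begin{thm}[{\cite{VGM}}]\label{th:shi}
If $S$ is simple, $|G|=|S|$ and $\omega(G)=\omega(S)$, then $G\cong S$.
\end{thm}

\begin{thm}[{\cite{GO}}]\label{th:GO}
A nonabelian simple group has an irreducible character of $r$-defect zero for every prime $r$, with the following exceptions: $r=2$ for $M_{12}$, $M_{22}$, $M_{24}$, $J_2$, $HS$, $Suz$, $Ru$, $Co_1$, $Co_3$, $B$; $r=3$ for $Suz$, $Co_3$; and $r\in\{2,3\}$ for certain $\Alt_m$ with $m\ge7$.
\end{thm}

\begin{thm}[{\cite{Vas,VG}}]\label{th:vas}
Suppose that $\GK(G)$ has a coclique of size $3$ and that $2$ is a vertex nonadjacent to some other vertex. Let $K$ be the solvable radical of $G$. Then $G/K$ is almost simple, say with socle $T$. In any coclique of size at least $3$, at most one prime divides $|G|/|T|$.
\end{thm}

\begin{thm}[{\cite[Theorems 3.3 and 3.6]{KLST}}]\label{th:KLST}
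Let $X$ be a nonabelian simple group.
\begin{enumerate}
\item[(i)] $|X|_r<|X|_{r'}$ for every prime $r$.
\item[(ii)] If $X$ is of Lie type in characteristic $p$, then $|X|_r<|X|_p$ for all primes $r\ne p$, unless $X$ is $L_2(p)$ with $p$ a Mersenne prime, $L_2(2^g)$ with $2^g+1$ prime, $L_2(8)$, $U_3(3)$ or $U_4(2)$.
\end{enumerate}
\end{thm}

Defect zero characters are a standard source of vanishing elements; compare \cite{DPSS}.

\begin{lem}\label{lem:zero}
Let $M\unlhd G$ have an irreducible character of $r$-defect zero. If $x\in G$ and $r$ divides $|\langle x\rangle\cap M|$, then $x$ is vanishing in $G$.
\end{lem}

\begin{proof}
Let $B$ be an $r$-block of $G$ covering a block of $M$ of defect zero. The defect groups of $B$ meet $M$ trivially \cite[Theorem 9.26]{Nav}, so none of them contains the $r$-part of $x$. By \cite[Corollary 5.9]{Nav}, every character in $B$ vanishes at $x$.
\end{proof}

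\begin{lem}\label{lem:cyclic}
Suppose that $G$ has a nontrivial cyclic Sylow $r$-subgroup.
\begin{enumerate}
\item[(i)] If $O_r(G)\ne1$, then $r\notin\Vo(G)$.
\item[(ii)] If $O_r(G)=1$, then every element of order divisible by $r$ is vanishing.
\end{enumerate}
\end{lem}

\begin{proof}
(i) An element $x$ of order $r$ generates a normal subgroup. By Clifford's theorem, for $\chi\in\Irr(G)$ the value $\chi(x)$ is a positive multiple of a sum over a nonempty proper subset of the $r$th roots of unity. Such a sum is nonzero.

(ii) Let $L=O_{r'}(G)$ and let $M/L$ be a minimal normal subgroup of $G/L$. Then $M/L$ is simple, and $M$ contains all elements of order $r$ in $G$. By Lemma \ref{lem:zero}, it is enough to find a character of $M$ of $r$-defect zero. If $M/L$ is nonabelian, then Theorem \ref{th:GO} provides one, since the exceptions there have noncyclic Sylow $r$-subgroups. Otherwise $M=L\langle x\rangle$ with $x$ of order $r$. As $O_r(G)=1$, the element $x$ acts nontrivially on $L$. By coprime action it moves some $\theta\in\Irr(L)$, and $\theta^M$ is irreducible of $r$-defect zero.
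\end{proof}

\begin{lem}\label{lem:almost}
Let $A$ be almost simple with socle $T$, and suppose that $T$ has a character of $r$-defect zero for every prime $r$. Then every member of $\omega(A)$ divides a member of $\Vo(A)$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:zero}, an element $x\in A$ is vanishing if $\langle x\rangle\cap T\ne1$. Suppose that $\langle x\rangle\cap T=1$. Then the order of $x$ divides the order of every element of $xT$. Lucchini and Menegazzo \cite{LM} proved that the elements of a coset of $T$ in $\Aut(T)$ never all have the same order. So some $y\in xT$ has larger order than $x$. Then $\langle y\rangle\cap T\ne1$, and $y$ is vanishing.
\end{proof}

\begin{lem}\label{lem:field}
Let $A$ be almost simple with socle $T$, and let $R\ne1$ be a cyclic Sylow $r$-subgroup of $A$.
\begin{enumerate}
\item[(i)] If $r\in\pi(T)$, then $R\le T$.
\item[(ii)] If $r\notin\pi(T)$, then $T$ is of Lie type. Moreover, $r$ is adjacent in $\GK(A)$ to $2$, to the characteristic of $T$, and to all other primes in $\pi(A)\setminus\pi(T)$.
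\end{enumerate}
\end{lem}

\begin{proof}
(i) Otherwise $TR$ has a normal subgroup of index $r$. As $R$ is cyclic, $TR$ is then $r$-nilpotent by Burnside's transfer theorem, which is absurd.

(ii) By \cite[Theorem 7.1.2]{GLS}, $T$ is of Lie type, and a group of automorphisms of $T$ of order prime to $|T|$ is conjugate to a cyclic group of field automorphisms. Its fixed points contain a group of the same Lie type over a subfield.
\end{proof}

The next two lemmas are our lower bounds for modules.

\begin{lem}\label{lem:cross}
Let $T$ be a nonabelian composition factor of a subgroup of $\GL_m(w)$, where $w$ is a prime and $T$ is not of Lie type in characteristic $w$. Let $k\in\omega(T)$, and suppose that $T$ has cyclic Sylow $r$-subgroups for all primes $r$ dividing $k$. Then $k\le 3m+2$.
\end{lem}

\begin{proof}
We use the following bound from \cite[\S1]{VGM} (see also \cite{GMPS}). In a simple group of Lie type of untwisted rank $l$ over $\FF_u$, other than a Suzuki or Ree group, element orders are at most $u^{l+1}/(u-1)$.

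Let $m_0$ be the least degree of a nontrivial projective representation of $T$ in characteristic $w$. By the theorem of Feit and Tits \cite{FT}, either $m\ge m_0$, or $T$ embeds in $\Sp_{2a}(2)$ for some $a$ with $2^a\le m$. In the second case $k\le2^{a+1}\le2m$. It remains to check that $k\le3m_0+2$.

If $T=\Alt_j$, then each prime divisor of $k$ exceeds $j/2$, so $k$ is $1$ or a prime. We have $m_0\ge j-2$ for $j\ge9$ by \cite[Proposition 5.3.7]{KL}, while $k\le7$ for $j\le8$. If $T$ is sporadic, then all element orders are at most $3m_0+2$, by \cite{Atlas} and \cite[\S5.3]{KL}.

Let $T$ be of Lie type. The bounds in \cite[Table 5.3.A]{KL} give $m_0\ge(u^l-1)/2$ for $u\ge3$ and $m_0\ge(2^{l+1}-2)/3$ for $u=2$, apart from the Suzuki and Ree groups and the exceptional entries of that table. Hence $u^{l+1}/(u-1)\le3m_0+2$. For the exceptional entries, the claim is read off from \cite{Atlas}. Finally, element orders in ${}^2B_2(u)$, ${}^2G_2(u)$ and ${}^2F_4(u)$ are at most $2u$, $2u^2$ and $2u^4$, respectively, and the same table gives the claim.
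\end{proof}

\begin{lem}\label{lem:defining}
Let $K$ be a nontrivial normal $p$-subgroup of $G$ such that $G/K$ is almost simple, with socle $T$ of Lie type in characteristic $p$. Suppose that $C_G(V)=K$ for some chief factor $V$ of $G$ inside $K$. Then $|G|$ is not the order of a simple group.
\end{lem}

\begin{proof}
Let $T$ have untwisted rank $l$ and be defined over $\FF_u$, where $u=p^g$. Let $D$ be the dimension of its minimal module \cite[Table 5.4.C]{KL}. Then $|V|\ge u^D$ by \cite[Lemma 4.2]{GT}. The order formulas give
\[
|\Aut(T)|_{p'}\le cg\,u^l\,|T|_p,
\]
where $c=6$ if the root system is $D_4$, and $c=2$ otherwise. Now $D\ge l+1$, and $D=8$ for the root system $D_4$. As $u\ge2g$, we get $cg\,u^l\le u^D$. Thus $|G|_{p'}\le|T|_p|V|\le|G|_p$, and Theorem \ref{th:KLST}(i) applies.
\end{proof}

We also need an upper bound in coprime characteristic.

\begin{lem}\label{lem:GL}
Let $p\ne v$ be primes and let $m\ge1$. If $(p,v)\ne(2,3)$, then $|\GL_m(v)|_p\le v^{4m/3}$. Also $|\GL_m(3)|_2\le2^{5m/2-1}$.
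\end{lem}

\begin{proof}
Let $p$ be odd, and put $e=e(p,v)$ and $j=\lfloor m/e\rfloor$. Then
\[
|\GL_m(v)|_p=(v^e-1)_p^{\,j}\,(j!)_p\le\bigl(\sqrt3\,(v^e-1)\bigr)^j,
\]
and $\sqrt3\,(x-1)\le x^{4/3}$ for $x\ge4$. If $p=2$ and $v\equiv1\pmod4$, then $|\GL_m(v)|_2\le(2(v-1))^m\le v^{4m/3}$. If $p=2$ and $v\equiv3\pmod4$, then $|\GL_m(v)|_2\le\frac12(8(v+1))^{m/2}$, which gives both remaining claims.
\end{proof}

\section{The normal structure}\label{sec3}

Throughout Sections \ref{sec3} and \ref{sec4}, $S$ is a simple group of Lie type over $\FF_q$, where $q=p^f$. We assume that
\[
|\pi(S)|\ge5,\qquad S\not\cong L_2(p),\qquad |G|=|S|,\qquad \Vo(G)=\Vo(S).
\]
Write $|S|_p=q^N$, and let $d$ be the order of the group of diagonal outer automorphisms of $S$. By Theorem \ref{th:GO} and Lemma \ref{lem:zero}, we have $\Vo(S)=\omega(S)\setminus\{1\}$. In particular, $\omega(S)\subseteq\omega(G)$.

Call $r\in\pi(S)$ \emph{cyclic} if the Sylow $r$-subgroups of $S$ are cyclic.

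\begin{lem}\label{lem:neighbours}
Let $r$ be a cyclic prime. Then the Sylow $r$-subgroups of $G$ are cyclic, $O_r(G)=1$, and $r$ has the same neighbours in $\GK(G)$ as in $\GK(S)$.
\end{lem}

\begin{proof}
Both $|G|_r$ and $r$ lie in $\Vo(S)=\Vo(G)$. So the first two claims follow from Lemma \ref{lem:cyclic}(i). By Lemma \ref{lem:cyclic}(ii), each multiple of $r$ in $\omega(G)$ lies in $\Vo(G)\subseteq\omega(S)$.
\end{proof}

From now on we speak of adjacency only when one of the two primes is cyclic, so there is no need to specify the graph.

\begin{table}[ht]
\caption{The groups in case (A)}\label{t1}
\small
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{l|c|c|c|c|c}
$S$&$e_1,e_2$&$m_1$&$m_2$&$\lambda$&$N$\\ \hline
$L_n^\ep(q)$&$n,\ n-1$&$\frac{q^n-\ep^n}{d(q-\ep)}$&$\frac{q^{n-1}-\ep^{n-1}}{d}$&$n(n-1)$&$\frac{n(n-1)}2$\\
$B_n(q),C_n(q)$, $n\ge3$ odd&$2n,\ n$&$\frac{q^n+1}d$&$\frac{q^n-1}d$&$2n$&$n^2$\\
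$D_n(q)$, $n\ge5$ odd&$2n-2,\ n$&$\frac{(q^{n-1}+1)(q+1)}d$&$\frac{q^n-1}d$&$2n(n-1)$&$n(n-1)$\\
$D_n(q)$, $n\ge4$ even&$2n-2,\ n-1$&$\frac{(q^{n-1}+1)(q+1)}d$&$\frac{(q^{n-1}-1)(q-1)}d$&$2n-2$&$n(n-1)$\\
${}^2D_n(q)$, $n\ge4$&$2n,\ 2n-2$&$\frac{q^n+1}d$&$\frac{(q^{n-1}+1)(q-1)}d$&$2n(n-1)$&$n(n-1)$\\
$G_2(q)$&$6,\ 3$&$q^2-q+1$&$q^2+q+1$&$6$&$6$\\
$F_4(q)$&$12,\ 8$&$q^4-q^2+1$&$q^4+1$&$24$&$24$\\
$E_6^\ep(q)$&$9,\ 8$&$\frac{q^6+\ep q^3+1}d$&$\frac{(q^4+1)(q^2-1)}d$&$72$&$36$\\
$E_7(q)$&$18,\ 7$&$\frac{(q^6-q^3+1)(q+1)}d$&$\frac{q^7-1}d$&$126$&$63$\\
$E_8(q)$&$30,\ 24$&$\Phi_{30}(q)$&$\Phi_{24}(q)$&$120$&$120$\\
${}^2B_2(q)$&&\multicolumn{2}{c|}{$q\pm\sqrt{2q}+1$}&$4$&$2$\\
${}^2G_2(q)$&&\multicolumn{2}{c|}{$q\pm\sqrt{3q}+1$}&$6$&$3$\\
${}^2F_4(q)$&&\multicolumn{2}{c|}{$q^2+q+1\pm(q+1)\sqrt{2q}$}&$12$&$12$
\end{tabular}
\end{table}

In Table \ref{t1}, let $\pi_i=R_{e_i}(\ep q)$, where $\ep=+$ unless the row says otherwise. In the last three rows, let $\pi_i$ be the set of prime divisors of $m_i$.

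\begin{lem}\label{lem:tori}
One of the following holds.
\begin{enumerate}
\item[(A)] $S$ appears in Table \ref{t1}. The sets $\pi_1,\pi_2$ are nonempty and consist of cyclic primes. The centralizer in $S$ of an element of order $r\in\pi_i$ has order $m_i$, and $m_1,m_2,p$ are pairwise coprime. If $p^j\equiv1\pmod r$ for all $r\in\pi_1\cup\pi_2$, then $\lambda f$ divides $j$.
\item[(B)] $S=B_n(q)$ or $C_n(q)$ with $n\ge4$ even. There are cyclic primes $r_1\in R_{2n}(q)$, $r_2\in R_{2n-2}(q)$ and $r_3\in R_{n-1}(q)$, and they form a coclique. No prime in $R_{2n}(q)$ is adjacent to $2$ or $p$, and no neighbour of $r_1$ is adjacent to $r_2$ or $r_3$.
\item[(C)] $S$ is $L_3^\ep(q)$ with $q+\ep$ a power of $2$, $C_2(q)$, ${}^3D_4(q)$, $L_6(2)$, $L_7(2)$, $C_4(2)$ or ${}^2D_4(2)$. There is a cyclic Hall subgroup of odd order $k$ whose prime divisors form a connected component of $\GK(S)$. There is also a noncyclic prime $s$ such that no power $s^j>1$ dividing $|S|$ is congruent to $1$ modulo $k$.
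\end{enumerate}
\end{lem}

\begin{proof}
The centralizers below are standard; see \cite{VV} and \cite[\S\S25--26]{MT}. Suppose first that $S$ is not one of the groups listed in (C). Zsigmondy's theorem \cite{Zsig} and our assumptions on $S$ then show that the required primes exist. They are cyclic by the order formulas.

In (A), an element of order $r\in\pi_i$ is regular semisimple, and its centralizer is a maximal torus of order $m_i$. Coprimality is an elementary calculation. For the last claim, choose primes in $\pi_1\cup\pi_2$ modulo which $p$ has order $f\cdot e(r,q)$. Zsigmondy's theorem provides all the primes that are needed, except when $q=4$ and $e(r,q)=3$. In that case the prime $7$ gives the same least common multiple.

In (B), the centralizer of an element of order $r\in R_{2n}(q)$ has odd order $(q^n+1)/d$. For $r_2$ and $r_3$, the centralizer orders divide $q(q^2-1)(q^{n-1}+1)$ and $q(q^2-1)(q^{n-1}-1)$, respectively. Both numbers are prime to $(q^n+1)/d$, since $n$ is even.

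Now let $S$ be listed in (C). The connected components are given in \cite{Wil,VV}. For $L_3^\ep(q)$ we have $q\ge17$. Take $k=(q^2+\ep q+1)/d$ and an odd prime $s$ dividing $q-\ep$; then $|S|_s\le(q+1)^2/4<k$. For $C_2(q)$ we have $q\ge8$. Take $k=(q^2+1)/d$ and an odd prime $s$ dividing $q^2-1$, with $s\mid q-1$ if $q$ is even; again $|S|_s<k$. For ${}^3D_4(q)$, take $k=q^4-q^2+1$ and $s\in R_6(q)$; then $|S|_s\le(q^2-q+1)^2<k$. For the last four groups, take $(k,s)=(31,7)$, $(127,7)$, $(17,5)$ and $(17,3)$, respectively.
\end{proof}

Let $K$ be the solvable radical of $G$, and put $\overline G=G/K$.

\begin{prop}\label{prop:structure}
The group $\overline G$ is almost simple. If $T$ is its socle, then the following hold.
\begin{enumerate}
\item[(i)] If $W$ is a chief factor of $G$ inside $K$, then $C_G(W)\le K$.
\item[(ii)] No cyclic prime divides $|K|$. Every cyclic prime nonadjacent to $2$ divides $|T|$, and so does at least one of any two nonadjacent cyclic primes.
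\item[(iii)] If $W$ in \textup{(i)} is a $w$-group and $r$ is a cyclic prime nonadjacent to $w$, then $|W|\equiv1\pmod{|S|_r}$.
\end{enumerate}
\end{prop}

\begin{proof}
In case (A), choose $r_i\in\pi_i$, and relabel if necessary so that $m_1$ is odd. Then $\{p,r_1,r_2\}$ is a coclique and $r_1$ is not adjacent to $2$. So Theorem \ref{th:vas} applies in case (A), and it also applies in case (B).

In case (C), the prime divisors of $k$ form a connected component of $\GK(G)$. Suppose that $\overline G$ is not almost simple. By the Gruenberg--Kegel theorem \cite{Wil}, $G$ is a Frobenius or $2$-Frobenius group. The Fitting subgroup $F$ has order prime to $k$, by Lemma \ref{lem:neighbours}. Hence a subgroup of order $k$ acts fixed-point-freely on $F$, and all Sylow subgroups of $G/F$ are cyclic. In particular $|F|_s\equiv1\pmod k$, so $|F|_s=1$. Now $G$ has cyclic Sylow $s$-subgroups and $O_s(G)=1$. Lemma \ref{lem:cyclic}(ii) gives $|S|_s\in\Vo(G)=\Vo(S)$, contrary to the choice of $s$. So $\overline G$ is almost simple in all cases.

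Let $W$ be a chief factor inside $K$ which is a $w$-group. If $C_G(W)\not\le K$, then $C_G(W)$ covers $T$, and so
\begin{equation}\label{eq:adj}
wr\in\omega(G)\quad\text{for all }r\in\pi(T)\setminus\{w\}.
\end{equation}
This happens whenever $w$ is cyclic, because then $|W|=w$. Thus a cyclic prime nonadjacent to $2$ does not divide $|K|$. It divides $|T|$ by Lemma \ref{lem:field}(ii).

We show that \eqref{eq:adj} is impossible. In case (C), it fails for any prime $r$ dividing $k$. In case (B), it makes $w$ a neighbour of $r_1$. Then $w$ is distinct from $r_2,r_3$ and adjacent to neither, while one of them divides $|T|$ by Theorem \ref{th:vas}. This contradicts \eqref{eq:adj}.

In case (A), we have $r_1\in\pi(T)$, and no prime divides both $m_1$ and $m_2$. So it suffices to show that $r_2\in\pi(T)$. Suppose not. The cyclic prime $r_2$ is not adjacent to $r_1$, so it does not divide $|K|$. By Lemma \ref{lem:field}(ii), $T$ is of Lie type in some characteristic $v$, and $r_2$ is adjacent to $2$ and to $v$. Hence $p$ is odd and $v\ne p$. Applying Theorem \ref{th:vas} to $\{p,r_1,r_2\}$, and then Theorem \ref{th:KLST}(ii) to $S$, we obtain
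\[
|T|_p=|S|_p>|S|_v\ge|T|_v.
\]
So $T$ is one of the exceptions in Theorem \ref{th:KLST}(ii). None of these has a nontrivial automorphism of coprime order, which is a contradiction.

This proves (i) and the first claim of (ii). The last claim of (ii) now follows from Lemma \ref{lem:field}(ii). In (iii), a Sylow $r$-subgroup of $G$ acts semiregularly on $W\setminus\{1\}$.
\end{proof}

\section{The solvable radical}\label{sec4}

We keep the notation of Section \ref{sec3} and prove that $K=1$. The argument depends on whether $p$ divides $|K|$.

\begin{lem}\label{lem:sylow}
Suppose that $S\not\cong L_2(q)$, and let $v\ne p$ be a noncyclic prime. Let $m\ge1$ be such that $v^m$ divides $|S|$, and such that $2^{m+2}$ divides $|S|$ if $v=2$. Then $|\GL_m(v)|_p<|S|_p$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:GL}, it suffices to prove that
\begin{equation}\label{eq:need}
v^m<q^{3N/4}\ \text{ if }(p,v)\ne(2,3),\qquad \tfrac52m-1<Nf\ \text{ if }(p,v)=(2,3).
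\end{equation}
There is no such $v$ for ${}^2B_2(q)$, and $v^m=2$ for ${}^2G_2(q)$. Let $S=L_3^\ep(q)$. If $q$ is odd, then $v^m\le(q+1)^2/2$. If $q$ is even, then $q\ge16$ and $v^m\le(q+1)^2$, with $m\le2+2\log_3f$ when $v=3$. So \eqref{eq:need} holds for these groups.

For the other groups, let $l$ be the untwisted rank and $\mathcal W$ the Weyl group. A Sylow $v$-subgroup normalizes a maximal torus \cite[\S25]{MT}, so
\[
|S|_v\le(q+1)^l\,|\mathcal W|_v.
\]
For ${}^2F_4(q)$, apply this to the overgroup $F_4(q)$. We have $N=2l$ for the root systems $A_3$ and $B_2$, and there $q\ge4$ and $q\ge8$, respectively. We have $N=10$ for $A_4$, and $N\ge3l$ otherwise.

Suppose that $(p,v)\ne(2,3)$ and $q\ge3$. Then $v^m\le c(q+1)^l$, where $c=|\mathcal W|_2/4$ if $v=2$, and $c=|\mathcal W|_v$ otherwise. Here $c\le3$ for $A_3$ and $B_2$, and $c\le5$ for $A_4$. Also $c\le2^l$ if $3l\le N<4l$, and $c\le4^l$ always. Each of these bounds gives \eqref{eq:need}.

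Suppose that $q=2$ and $v\ge5$. Then $S\not\cong L_5(2)$, as $v$ is noncyclic, and so $N\ge3l$. Hence $v^m\le3^l5^{l/4}<2^{9l/4}\le q^{3N/4}$.

Finally, let $(p,v)=(2,3)$. Write $(q^2-1)_3=3^a$ and $|\mathcal W|_3=3^t$, so that $m\le al+t$. We have $t=0$ for $B_2$, $t=1$ for $A_3$, $A_4$ and $D_4$, and $t\le2l/3$ always. If $f\ge2$, then $a\le2f/3$, and \eqref{eq:need} follows. If $f=1$, then $a=1$. The inequality $\frac52(l+t)-1<N$ then holds except for $L_5(2)$, $L_6(2)$ and $U_6(2)$. For these groups $m$ is at most $2$, $4$ and $6$, respectively, which again gives \eqref{eq:need}.
\end{proof}

\begin{prop}\label{prop:coprime}
If $p$ does not divide $|K|$, then $K=1$.
\end{prop}

\begin{proof}
Otherwise, let $V=K/M$ be a chief factor of $G$, of order $v^m$. By Proposition \ref{prop:structure}, the prime $v$ is noncyclic and $\overline G$ embeds in $\GL_m(v)$. Thus $|S|_p$ divides $|\GL_m(v)|$. As $4$ divides $|T|$, Lemma \ref{lem:sylow} forces $S\cong L_2(q)$.

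Then $v=2$, $q$ is odd, and $|V|\le(q+1)/4$. One of the numbers $(q\pm1)/2$ is odd, and its prime divisors are cyclic and nonadjacent to $2$. By Proposition \ref{prop:structure}(iii) this number divides $|V|-1$, which is impossible.
\end{proof}

For $e\ge3$, let $k_e$ be the largest divisor of $q^e-1$ all of whose prime divisors lie in $R_e(q)$. For an odd prime $s$ we have
\[
k_s=\frac{q^s-1}{(q-1)\gcd(s,q-1)},\qquad k_{2s}=\frac{q^s+1}{(q+1)\gcd(s,q+1)}.
\]
Suppose that all primes in $R_e(q)$ are cyclic and divide $|T|$. Then $k_e\in\omega(S)\subseteq\omega(G)$. Moreover, $k_e$ is prime to $|G|/|T|$, by Proposition \ref{prop:structure}(ii) and Lemma \ref{lem:field}(i). So $k_e\in\omega(T)$, and Lemma \ref{lem:cross} can be applied with $k=k_e$.

\begin{table}[ht]
\caption{The small cases}\label{t2}
\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|l|l}
$S$&$|S|_{p'}$ divides&$r$\\ \hline
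$L_6(2)$&$3^4\cdot5\cdot7^2\cdot31$&$31$\\
$C_n(2)$ $(4\le n\le7)$, ${}^2D_4(2)$, $D_6(2)$&$3^9\cdot5^3\cdot7^2\cdot11\cdot13\cdot17\cdot31\cdot43\cdot127$&$17$\\
$C_n(2)$ $(8\le n\le10)$, $D_8(2)$, $D_{10}(2)$&$3^{14}\cdot5^6\cdot7^3\cdot11^2\cdot13\cdot17^2\cdot19\cdot31^2$&$127$\\
&$\qquad{}\cdot41\cdot43\cdot73\cdot127\cdot257$&\\
$B_3(3)$, $C_3(3)$, $D_4(3)$&$2^{12}\cdot5^2\cdot7\cdot13$&$13$\\
$B_4(3)$, $C_4(3)$&$2^{14}\cdot5^2\cdot7\cdot13\cdot41$&$41$\\
$B_n(3)$, $C_n(3)$ $(n=5,6)$, $D_6(3)$&$2^{21}\cdot5^3\cdot7^2\cdot11^2\cdot13^2\cdot41\cdot61\cdot73$&$61$\\
$C_3(4)$, $D_4(4)$&$3^5\cdot5^4\cdot7\cdot13\cdot17^2$&$7$\\
$B_3(5)$, $C_3(5)$, $D_4(5)$&$2^{12}\cdot3^5\cdot7\cdot13^2\cdot31$&$31\ (13)$\\
$B_3(7)$, $C_3(7)$, $D_4(7)$&$2^{16}\cdot3^5\cdot5^4\cdot19\cdot43$&$19$\\
$C_3(8)$, $D_4(8)$&$3^9\cdot5^2\cdot7^4\cdot13^2\cdot19\cdot73$&$73$\\
$B_3(9)$, $C_3(9)$, $D_4(9)$&$2^{16}\cdot5^4\cdot7\cdot13\cdot41^2\cdot73$&$73\ (41)$
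\end{tabular}
\end{table}

\begin{prop}\label{prop:large}
If $p$ divides $|K|$, then $S$ appears in Table \ref{t2}.
\end{prop}

\begin{proof}
Let $V$ be a chief factor inside $K$ of order $p^m$, so that $m\le Nf$. In case (A), Theorem \ref{th:vas} applied to the cocliques $\{p,r_1,r_2\}$ shows that $\pi_1\cup\pi_2\subseteq\pi(T)$. Also $\lambda f\mid m$, by Proposition \ref{prop:structure}(iii). The same divisibility holds for $L_3(q)$, $U_3(q)$, $C_2(q)$ and ${}^3D_4(q)$ in case (C), with $\lambda=3,6,4,12$, respectively. Hence $\lambda\le N$ for all these groups, and two possibilities remain.

\smallskip\noindent
\textbf{Case 1: $\lambda=N$.} Here $S$ is $L_3(q)$ as in (C), $C_2(q)$, $G_2(q)$, ${}^3D_4(q)$, $F_4(q)$, ${}^2F_4(q)$ or $E_8(q)$. Since $|V|=|S|_p$, the prime $p$ does not divide $|T|$. So $p$ is odd and $S\ne{}^2F_4(q)$. Lemma \ref{lem:cross} gives $k\le3Nf+2$, where we may take
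\begin{itemize}
\item $k=k_3$ for $L_3(q)$, where $q\ge31$;
\item $k=k_4=(q^2+1)/2$ for $C_2(q)$, where $q\ge11$;
\item $k=\max(k_3,k_6)\ge q^2-q+1$ for $G_2(q)$, where $q\ge5$;
\item $k=k_{12}=q^4-q^2+1$ for ${}^3D_4(q)$ and $F_4(q)$;
\item $k=k_{24}=q^8-q^4+1$ for $E_8(q)$.
\end{itemize}
The inequality holds only for $F_4(3)$. But a Sylow $p$-subgroup of $G$ is isomorphic to $V$ and so has exponent $p$, whereas $9\in\omega(F_4(3))$. So this case does not occur.

\smallskip\noindent
\textbf{Case 2: $S$ is $B_n(q)$ or $C_n(q)$ with $n\ge3$, $D_n(q)$ with $n\ge4$ even, $L_6(2)$, $L_7(2)$ or ${}^2D_4(2)$.} Assume that $S$ is not in Table \ref{t2}. We claim that $T$ contains an element of some order $k=k_e$ with
\begin{equation}\label{eq:big}
k>3N\log_2q+2.
\end{equation}
For $L_7(2)$, take $k=127$. For $n\le6$ we use primes from case (A), or primes nonadjacent to $2$, all of which divide $|T|$. Namely, we take
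\begin{itemize}
\item $k=\max(k_3,k_6)$ for $B_3$, $C_3$, $D_4$, where $q\ge11$; this is $133$ for $q=11$, and at least $q^2-q+1$ in general;
\item $k=k_8\ge(q^4+1)/2$ for $B_4$, $C_4$, where $q\ge4$;
\item $k=\max(k_5,k_{10})\ge(q^5+1)/(q+1)$ for $B_5$, $C_5$, $D_6$, where $q\ge4$;
\item $k=k_{12}=q^4-q^2+1$ for $B_6$, $C_6$, where $q\ge4$.
\end{itemize}
Each of these satisfies \eqref{eq:big}.

For $n\ge7$, let $s$ be the largest prime not exceeding $n$, so that $n<2s$. The primes in $R_s(q)\cup R_{2s}(q)$ are cyclic, and no prime in $R_s(q)$ is adjacent to a prime in $R_{2s}(q)$ \cite{VV}. By Proposition \ref{prop:structure}(ii), one of these two sets is contained in $\pi(T)$. So we can take
\[
k\ge\frac{q^s+1}{(q+1)\gcd(s,q^2-1)}.
\]
As $N\le n^2$, and $n\ge11$ if $q=2$, this gives \eqref{eq:big}. The closest cases are $q=3$, $n=10$, where $547>478$, and $q=2$, $n=12$, where $683>434$. The claim follows.

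Now let $W$ be any chief factor inside $K$, say a $w$-group. By Theorem \ref{th:KLST}(ii), we have $|W|\le q^N$, so $\dim W\le N\log_2q$. Lemma \ref{lem:cross} and \eqref{eq:big} show that $T$ is of Lie type in characteristic $w$. The simple groups of Lie type in two characteristics have no element of order greater than $12$. Hence $w=p$ for every $W$. So $K$ is a $p$-group and $T$ has characteristic $p$, contrary to Lemma \ref{lem:defining}.
\end{proof}

\begin{prop}\label{prop:small}
If $S$ appears in Table \ref{t2}, then $p$ does not divide $|K|$.
\end{prop}

\begin{proof}
Suppose that $p$ divides $|K|$. Let $w$ be a prime whose exponent $a$ in the middle column of the table is at least $2$. Let $r$ be the prime in the last column, where an entry in parentheses is used instead when $w=2$. Then $r$ divides $|S|$, it is cyclic if $w$ is odd, and direct calculation gives
\begin{equation}\label{eq:table}
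e(r,w)>a,\quad\text{unless } w=2,\ r=13\text{ and }e(r,w)=a=12.
\end{equation}

Let $W$ be a chief factor inside $K$ which is a $w$-group, with $w\ne p$. Then $w$ is noncyclic, and $|\overline G|$ divides $|\GL(W)|$. If $w$ is odd, then $r$ divides $|\overline G|$, so $\dim W\ge e(r,w)>a$, which is impossible. So no odd prime other than $p$ divides $|K|$. Therefore $r$ also divides $|\overline G|$ when $w=2$. But then $a-2\ge\dim W\ge e(r,2)\ge a$.

Thus $K$ is a $p$-group, and
\begin{equation}\label{eq:equal}
|\overline G|_{p'}=|S|_{p'}.
\end{equation}
By Lemma \ref{lem:defining}, $T$ is not of Lie type in characteristic $p$. We exclude the other possibilities for $T$.

\smallskip\noindent
\textbf{Case 1: $T$ is alternating or sporadic.} The largest prime divisor $r^*$ of $|S|$ is one of $13$, $17$, $31$, $41$, $43$, $61$, $73$, $127$, $257$. By \eqref{eq:equal}, it is also the largest prime divisor of $|T|$. The table shows that $23\nmid|S|$, that $19\nmid|S|$ if $r^*=31$, and that neither $11$ nor $49$ divides $|S|$ if $r^*\le17$. This rules out the alternating groups. It also rules out $Suz$, $Fi_{22}$, $He$, $O'N$, $Th$ and $J_4$. The only other candidate is the Tits group, which violates \eqref{eq:equal} at the prime $7$.

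\smallskip\noindent
\textbf{Case 2: $T$ is of Lie type in characteristic $w\ne p$, of twisted rank at least $2$.} Then $w^2$ divides $|T|$. By the order formulas, every prime $r\ge5$ other than $w$ that divides $|\Aut(T)|$ satisfies $w^{e(r,w)}\le|T|_w$. So \eqref{eq:table} and \eqref{eq:equal} force $w=2$, $|T|_2=2^{12}$ and $13\in\pi(T)$, with $S=D_4(3)$ or $D_4(5)$.

Hence $T$ is one of $L_3(16)$, $U_4(4)$, $C_2(8)$, ${}^3D_4(2)$, $G_2(4)$. The first four have order divisible by $17$ or $49$, so $T=G_2(4)$. As $31\nmid|\Aut(T)|$, we have $S=D_4(3)$, and then $|K|=3^9$. However, $7$ is cyclic and not adjacent to $3$. By Proposition \ref{prop:structure}(iii), $|K|$ must be a power of $3^6$, a contradiction.

\smallskip\noindent
\textbf{Case 3: $T$ is of Lie type in characteristic $w\ne p$, of twisted rank $1$.} Here $T$ acts faithfully on an $\FF_p$-space of dimension at most $Nf$, and $9\le Nf\le100$. By \cite[Table 5.3.A]{KL}, $T$ is $L_2(u)$ with $u\le2Nf+1$, or $U_3(u)$ with $u(u-1)\le Nf$, or ${}^2B_2(8)$, where $u$ is a power of $w$. In every case $|\Aut(T)|<|S|_{p'}$. The closest comparisons are $31200<48195$, for $T=L_2(25)$ and $S={}^2D_4(2)$, and $87360<232960$, for $T={}^2B_2(8)$ and $S=B_3(3)$ or $C_3(3)$. This contradicts \eqref{eq:equal}.
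\end{proof}

\section{Proof of the main theorem}\label{sec5}

\begin{proof}[Proof of Theorem \ref{th:main}]
The result is trivial if $S$ is abelian. By \cite{FIA}, it holds if $S$ is sporadic, alternating or $L_2(p)$ with $p$ prime, or if $|\pi(S)|\le4$. The last condition covers the Tits group. So we may adopt the assumptions of Section \ref{sec3}. Propositions \ref{prop:large} and \ref{prop:small} show that $p\nmid|K|$, and then $K=1$ by Proposition \ref{prop:coprime}. Thus $G$ is almost simple with socle $T$.

Suppose first that $T$ has a character of $r$-defect zero for every prime $r$. By Lemma \ref{lem:almost}, each member of $\omega(G)$ divides a member of $\Vo(G)\subseteq\omega(S)$. Hence $\omega(G)=\omega(S)$, and $G\cong S$ by Theorem \ref{th:shi}.

It remains to exclude the exceptions $T$ in Theorem \ref{th:GO}. These are alternating or sporadic, with $|\Out(T)|\le2$. We have $G\ne T$, because no such group with at least five prime divisors has the order of a simple group of Lie type \cite[Theorem 5.1]{KLST}. As $|\pi(G)|\ge5$, the group $G$ is $M_{22}.2$, $HS.2$, $Suz.2$, or $\Sym_m$ with $m\ge11$. In the last case
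\[
m!=|S|<|S|_p^3\le8^{m-1},
\]
so $m\le16$. In all cases, therefore,
\[
\{7,11\}\subseteq\pi(S)\subseteq\{2,3,5,7,11,13\}.
\]
By \cite{Zav}, $S$ is $U_6(2)$ or $L_6(3)$. Both groups have $|S|_5=5$ and $|S|_3\ge3^6$. Among the candidates for $G$, only $M_{22}.2$ has $|G|_5=5$, and it has $|G|_3=9$. This contradiction finishes the proof.
\end{proof}

\end{document}
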